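# Prime Factorization of Dynamical Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite symmetry group splits the dynamical determinant of a hyperbolic map into factors labelled by irreducible representations. We extend this decomposition to groups containing time reversing elements, and prove that the result cannot be refined. Time reversal makes some factors equal and turns others into perfect squares. For surface maps, among them the $N$-disk pinball, and for Anosov maps in any dimension, the remaining factors are the prime factors of the determinant, regarded as an entire function of the weight. The group need not act freely.

## 1 Introduction

The spectrum of a chaotic system can be read off from the zeros of a determinant assembled from its periodic orbits. The idea was developed for hyperbolic dynamics by Ruelle [1], and cycle expansions [2] turned it into a method of computation. For smooth hyperbolic maps, Baladi and Tsujii [3,4] showed that the determinant is entire and that its zeros are the inverse eigenvalues of a transfer operator.

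When the map commutes with a finite group $G$, the determinant splits as $Z=\prod_\alpha Z_\alpha^{d_\alpha}$, with one factor for each irreducible representation $\alpha$ of dimension $d_\alpha$. This is the main result of Cvitanović and Eckhardt [5]. It has counterparts in semiclassics [6] and for Selberg zeta functions [7]. Borthwick and Weich [8] proved it, with entire factors, for holomorphic iterated function schemes, and Schütte and Weich [9] carried it over to weighted zeta functions.

These works do not decide whether the decomposition is complete. Ref. [5] notes that time reversal relates further cycles, and leaves open whether this can be put to use. Zeta functions that count self-retracing orbits have since been constructed [10,11]. To our knowledge it has remained unknown whether the spectral determinant itself has further factors.

An entire function of the spectral parameter alone can be factored in many ways, so the question needs a precise form. The symmetry decomposition holds for all invariant weights $g$ at once. We therefore regard $Z$ as an entire function on the space of these weights, and ask for its prime factors.

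Let $\Gamma\supseteq G$ be a finite group of symmetries and reversing symmetries, as specified in sect. 2.1. If it contains a reversing element $R$, define the partner $\alpha^*$ of a representation, and its indicator, by

$$\chi_{\alpha^*}(h)=\chi_\alpha(R^{-1}h^{-1}R),\qquad \nu_\alpha=\frac1{|G|}\sum_{\gamma\in\Gamma\setminus G}\chi_\alpha(\gamma^2)\in\{1,0,-1\}.\tag{1}$$

We show first that, in any dimension, $Z$ is a product of entire functions

$$Z=\prod_{\{\alpha,\alpha^*\}}F_\alpha^{m_\alpha},\qquad
\begin{array}{lll}
\Gamma=G\text{ or }\nu_\alpha=1: & F_\alpha=Z_\alpha, & m_\alpha=d_\alpha,\\
\nu_\alpha=0: & F_\alpha=Z_\alpha=Z_{\alpha^*}, & m_\alpha=2d_\alpha,\\
\nu_\alpha=-1: & F_\alpha=Z_\alpha^{1/2}, & m_\alpha=2d_\alpha.
\end{array}\tag{2}$$

For $\Gamma=G$ the product runs over all $\alpha$. Our main result is that nothing can be added to this list.

**Prime factorization:** *Suppose that the phase space is two-dimensional, or that the map is Anosov. If $Z=AA'$, with $A$ and $A'$ entire functions of the invariant weight, then*

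$$A=e^{H}\prod_{\{\alpha,\alpha^*\}}F_\alpha^{j_\alpha},\tag{3}$$

*with $H$ entire and uniquely determined integers $0\le j_\alpha\le m_\alpha$.*

In particular each $F_\alpha$ is irreducible, a statement that appears to be new even for the trivial group. For the $C_{2v}$, $C_{3v}$ and $C_{4v}$ pinballs of ref. [5], time reversal produces no further factorization of the classical determinant. For a reversing symmetry of order four it does.

The model for (3) is Frobenius' theorem on the prime factors of the group determinant [12]. The three cases in (2) are those of Wigner and Dyson [13], used in quantum trace formulas in ref. [14]. Irreducibility is known for the spectral determinants of some anharmonic oscillators [15]. A step in our proof is the generic simplicity of zeros, which Jézéquel [16] obtained for expanding maps without symmetry.

The proof changes the weight only along long orbit segments that cannot overlap, a device borrowed from the combinatorics of words [17]. In the limit such a change acts as a finite rank perturbation. It makes one factor linear in the perturbation parameter, and this joins any two zeros of that factor.

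Section 2 fixes the setting and the results that we quote. Section 3 contains the group theory, and sect. 4 derives (2). The perturbations are constructed in sect. 5 and used in sect. 6 to prove (3). Examples and a summary follow. Two technical statements are proved in the appendix.

## 2 Preliminaries

Standard facts on hyperbolic sets (shadowing, specification, stable manifolds) are used as in ref. [18].

### 2.1 Maps, symmetries and weights

Let $f$ be a $C^\infty$ diffeomorphism defined near a compact invariant set $\Omega$. We assume that $\Omega$ is infinite, hyperbolic, locally maximal and topologically mixing. A finite group $\Gamma$ acts smoothly near $\Omega$ and faithfully on $\Omega$, with $\gamma f\gamma^{-1}=f^{\pm1}$. The elements with the plus sign form the subgroup $G$. The others, if any, are called reversing.

Fix a $\Gamma$-invariant volume and put $\langle u,v\rangle=\int uv$. Transposes refer to this bilinear pairing, and $x\otimes y$ denotes the operator $u\mapsto x\langle y,u\rangle$. The group acts by $\gamma u=u\circ\gamma^{-1}$, so that $\gamma^T=\gamma^{-1}$. The transfer operator with weight $g$ is

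$$L_gu=g\,|\det Df|^{1/2}\,u\circ f.\tag{4}$$

A weight belongs to a step $x\to f(x)$. The group acts on steps by $\hat\gamma=\gamma$ for $\gamma\in G$, and by $\hat\gamma=\gamma f$ for reversing $\gamma$. Then

$$L_{g\circ\hat\gamma^{-1}}=\gamma L_g\gamma^{-1}\quad(\gamma\in G),\qquad L_{g\circ\hat\gamma^{-1}}=\gamma L_g^T\gamma^{-1}\quad(\gamma\notin G).\tag{5}$$

Let $V$ be a small compact neighbourhood of $\Omega$, invariant under all $\hat\gamma$. Let $\mathcal W$ be the Fréchet space of smooth complex functions supported in $V$ and invariant under all $\hat\gamma$. Those that vanish nowhere on $\Omega$ form an open subset $\mathcal W_*$.

For $g\in\mathcal W$ write $L=L_g$, and define the traces

$$\operatorname{tr}(hL^n)=\sum_{x\in\Omega,\ f^nx=hx}g(x)\cdots g(f^{n-1}x)\,\frac{|\det J|^{1/2}}{|\det(1-J)|},\qquad J=D(h^{-1}f^n)(x).\tag{6}$$

For small $g$ the determinants are

$$Z(g)=\exp\Big(-\sum_{n\ge1}\frac{\operatorname{tr}L^n}n\Big),\qquad Z_\alpha(g)=\exp\Big(-\sum_{n\ge1}\frac1{n|G|}\sum_{h\in G}\overline{\chi_\alpha(h)}\operatorname{tr}(hL^n)\Big).\tag{7}$$

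Character orthogonality gives $Z=\prod Z_\alpha^{d_\alpha}$. The determinant of ref. [5] corresponds to $g=z|\det Df|^{-1/2}$ on $\Omega$. That of a Hamiltonian flow with return time $\tau$ corresponds to $g=e^{-s\tau}$.

### 2.2 Transfer operators

We use the anisotropic Sobolev spaces $\mathcal B$ of ref. [3]. They are completions of the smooth functions supported in an isolating neighbourhood, which we take $\Gamma$-invariant and larger than $V\cup fV$. In charts, the norm is a Sobolev norm of positive index on a cone of frequencies conormal to the unstable direction, and of negative index on a cone conormal to the stable direction. Refs. [3,4] use the map only on the isolating neighbourhood. We need three properties.

**(a)** For every smooth weight supported in $V$, invariant or not, $L_g$ is bounded on $\mathcal B$. Its essential spectral radius tends to zero as both indices grow in absolute value ([3], Theorem 1.1).

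**(b)** For a transitive locally maximal hyperbolic set and any such weight, $z\mapsto Z(zg)$ is entire. The order of its zero at $1/\lambda$ is the rank of the spectral projector $\Pi_\lambda$ of $L_g$ ([4], Theorems 1.1 and 1.5).

On test functions, $\Pi_\lambda$ is determined by a residue of the continuation of $\sum z^nL^n$. It is therefore the same on every space on which $1-zL$ is Fredholm throughout a disc about $0$ containing $1/\lambda$.

**(c)** Call a small disc a *u-disc* or an *s-disc* if it is $C^1$ close to a local unstable or stable manifold of $\Omega$. A smooth compactly supported density on a u-disc belongs to $\mathcal B^*$, and one on an s-disc belongs to $\mathcal B$. So do their transverse derivatives up to any given order, once the indices are large. The norms are bounded in terms of finitely many derivatives of the disc and the density, and these elements depend continuously on both.

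Property (c) follows from the form of the norm, because the Fourier transform of such a density decays rapidly away from the conormal directions. Approximating an s-density by averages over parallel discs shows that its pairing with a u-density is the usual sum over intersection points.

We replace the norm by the sum of its translates under $G$. This preserves (a)–(c) and makes $G$ act on $\mathcal B$.

### 2.3 Entire functions of the weight

A function on $\mathcal W$ is *entire* if it is continuous and holomorphic on every complex line. We use the following consequence of Hartogs' lemma. Related arguments have been used to produce resonances [19].

**Extension:** *Let $H$ be holomorphic near $0\in\mathcal W$. If $z\mapsto H(zg)$ extends to an entire function for all $g$ in some nonempty open set, then $H$ extends to an entire function on $\mathcal W$.*

Write $H=\sum a_n$, with $a_n$ homogeneous of degree $n$. For $n\ge1$ the functions $|a_n|^{1/n}$ are bounded by one continuous seminorm. On a complex line that meets the open set, $a_n$ is a polynomial of degree at most $n$, and $|a_n|^{1/n}\to0$ pointwise on a disc. By Hartogs' lemma the convergence is uniform on a smaller disc. By Bernstein's inequality for polynomials it is then uniform on every disc of the line. Hence $|a_n|^{1/n}\to0$ everywhere, and the same argument now applies to every line.

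For continuity at $g_0$, let $S_N$ be the partial sums. The closed sets $\{v:|S_N(g_0+\zeta v)|\le j\text{ for all }N,\ |\zeta|\le1\}$ cover $\mathcal W$. By Baire's theorem one of them contains $v_0+U$, with $U$ a balanced neighbourhood of $0$. The maximum principle for $\zeta\mapsto S_N(g_0+\zeta v_0+v)$ gives $|S_N|\le j$ on $g_0+U$. The sum is thus locally bounded, and so continuous.

## 3 Symmetries and time reversal

Let $D_\alpha$ be the matrices of the representation $\alpha$, and put

$$e=e_\alpha=\sum_he_hh,\qquad e_h=\frac{d_\alpha}{|G|}D_\alpha(h^{-1})_{11}.$$

Then $e^2=e$ and $ehe=D_\alpha(h)_{11}e$. We call $e\mathcal B$ the sector $\alpha$. Since (6) is a class function of $h$, the exponent of $Z_\alpha$ is $-\sum_n\operatorname{tr}(eL^n)/n$.

Suppose that reversing elements are present. The element $R^{-1}e^TR$ is a primitive idempotent for $\alpha^*$. The space $e^T\,\mathbb C[\Gamma\setminus G]\,e$ therefore has dimension one if $\alpha^*=\alpha$, and is zero otherwise. In the first case transposition acts on it by a sign.

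This sign, or zero in the second case, is the trace of the map $a\mapsto e^Ta^Te$ on $\mathbb C[\Gamma\setminus G]$. The trace equals

$$\sum_{\gamma\notin G}\sum_{h\in G}e_h\,e_{\gamma h\gamma}=\sum_{\gamma\notin G}e_{\gamma^2}=\nu_\alpha.$$

Here we replaced $\gamma h$ by $\gamma$, used $e^2=e$, and then used that $\sum\gamma^2$ is central in $\mathbb C[G]$.

For $\nu_\alpha=\pm1$ let $\rho$ span this one-dimensional space. By (5),

$$\rho=e^T\rho e,\qquad\rho^T=\nu_\alpha\rho,\qquad\rho L=L^T\rho,\qquad\rho'\rho=e\tag{8}$$

for some $\rho'\in\mathbb C[\Gamma\setminus G]$. The last relation holds because $R^{-1}\rho$ is a nonzero element of the simple module $\mathbb C[G]e$.

## 4 Factorizations of determinants

### 4.1 Sector determinants

The factors in (7) have the expected spectral meaning, whether or not $G$ acts freely.

**Sector spectra:** *For $g\in\mathcal W$ the function $z\mapsto Z_\alpha(zg)$ is entire, and*

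$$\operatorname{ord}_{z=1/\lambda}Z_\alpha(zg)=\operatorname{rank}(e_\alpha\Pi_\lambda).\tag{9}$$

This is proved in sect. 9.1. By sect. 2.3, $Z_\alpha$ is then entire on $\mathcal W$.

Each $Z_\alpha$ has zeros. The fixed set of an element $h\ne1$ is closed, $f$-invariant and not all of $\Omega$, so it is nowhere dense in $\Omega$. Hence some periodic point has trivial stabilizer in $G$. Take a weight that is positive on its cycle and the $\Gamma$-images of that cycle, and is supported close to them. When $n$ is a multiple of the period, only $h=1$ contributes to (7), and $\operatorname{tr}(eL^n)\ge c^n$ with $c>0$. So $\log Z_\alpha(zg)$ is not entire.

Applying sect. 2.3 to $1/Z_\alpha$ now shows that $z\mapsto Z_\alpha(zg)$ has a zero for a dense set of $g$. This set is open by Rouché's theorem.

### 4.2 Pairs and square roots

The quotient $|\det J|^{1/2}/|\det(1-J)|$ is unchanged by $J\to J^{-1}$. Reversing each orbit in (6) therefore gives

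$$\operatorname{tr}(hL^n)=\operatorname{tr}(R^{-1}h^{-1}R\,L^n),$$

and so $Z_\alpha=Z_{\alpha^*}$.

If $\nu_\alpha=-1$, consider the bilinear form $\langle\rho\varphi,\Pi_\lambda\varphi'\rangle$ on test functions. By (8) it is antisymmetric, and its rank is that of $e\Pi_\lambda$. This rank is consequently even, a classical version of Kramers degeneracy. By (9) all zeros of $Z_\alpha(zg)$ have even order. The square root that equals $1$ at $g=0$ is thus entire on every line through $0$, and by sect. 2.3 it is entire on $\mathcal W$. This proves (2).

### 4.3 Cycle expansions

Let $\tilde p$ be a prime cycle of $\Omega/G$, of period $n$. Let $x$ be a point above it, with stabilizer $H_{\tilde p}$ and $f^nx=h_{\tilde p}x$. Put $\tilde J=D(h_{\tilde p}^{-1}f^n)(x)$ and $t_{\tilde p}=|\det\tilde J|^{1/2}\prod_{j<n}g(f^jx)$. There are $n|G|/|H_{\tilde p}|$ points above $\tilde p$, so (7) becomes

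$$\log F_\alpha=-c_\alpha\sum_{\tilde p}\sum_{r\ge1}\frac{t_{\tilde p}^{\,r}}r\,\frac1{|H_{\tilde p}|}\sum_{b\in H_{\tilde p}}\frac{\overline{\chi_\alpha(h_{\tilde p}^rb)}}{|\det(1-b^{-1}\tilde J^r)|},\tag{10}$$

where $c_\alpha=\frac12$ if $\nu_\alpha=-1$, and $c_\alpha=1$ otherwise. The average over $H_{\tilde p}$ is the boundary orbit correction of refs. [5,6]. When $\nu_\alpha=-1$, a pair of mutually reversed cycles is counted once, and a self-retracing cycle is counted with half weight.

## 5 Perturbations along long orbit segments

From now on the phase space is two-dimensional or $f$ is Anosov. Throughout this section $g\in\mathcal W_*$ is fixed. We write

$$\Phi=\prod_{\{\alpha,\alpha^*\}}F_\alpha$$

for the product in (2) with all exponents equal to one.

### 5.1 Segments that do not overlap

Suppose that a smooth function $\phi$ satisfies

$$\phi\cdot(\phi\circ f^k)=0,\qquad1\le k\le2n.\tag{11}$$

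Changing $g$ to $g(1+\phi)$ adds $D=\phi L$ to the operator, and $DL^kD=0$ for $0\le k<2n$. Put $S=1+L+\dots+L^{n-1}$. Since $S(1-L)=1-L^n$, multiplying out gives $(1+DS)(1-L-D)=1-L-DL^n$, and then

$$(1+DS)\,(1-L-D)\,(1+SDL^n)=1-L-L^nDL^n.\tag{12}$$

The outer factors are invertible, because $DS$ and $SDL^n$ have square zero. As far as zeros of the determinant are concerned, $D$ may thus be replaced by $L^nDL^n$, however large $D$ is.

### 5.2 Finite rank limits

**Choice of orbits:** Choose periodic points $p,q$ whose cycles are not related by $G$, with $q=Rp$ if reversing elements are present. Let $\ell$ be a common period. For each pair $P\in Gp$, $Q\in Gq$ choose an orbit $\xi_j=f^j\xi_0$ with $\xi_0\in W^u(P)$ and $\xi_1\in W^s(Q)$.

Let $\Xi$ consist of these orbits and their images under $\Gamma$. The image under a reversing $\gamma$ is $j\mapsto\hat\gamma\xi_{-j}$. Every member of $\Xi$ runs from the cycles of $Gp$ to those of $Gq$. We require that no member be a nontrivial time shift of a member.

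Such choices exist. Fix a cycle and a small invariant neighbourhood of its $\Gamma$-images. By specification there are periodic and heteroclinic orbits whose long stays in this neighbourhood have prescribed lengths, up to a bounded error. The list of these lengths is preserved by $G$ and by time shifts, and a reversing element reads it backwards.

Give $p$ the cyclic list $(N_0,2N_0,3N_0)$ with $N_0$ large. If $\Gamma=G$, choose $q$ in the same way with a much larger $N_0$. Give the heteroclinic orbits lists $(N_1,2N_1)$, with $N_1\gg\ell$ and widely different $N_1$ for different pairs. Finally, an element of $G$ has finite order, so it cannot shift a nonperiodic orbit along itself.

Use a metric invariant under all $\hat\gamma$, and take $\delta$ small enough that:

- $g\ne0$ within distance $\delta$ of $\Omega$;
- $\xi_0$ is more than $2\delta$ from $\xi'_j$, for all $\xi,\xi'\in\Xi$ and $j\ne0$;
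- the cycles of $Gp$ are more than $4\delta$ from those of $Gq$.

**One segment:** Take bump functions $\kappa_j\ge0$, supported within $\delta$ of $\xi_j$ and positive there. For $|j|>j_0$, a large multiple of $\ell$, let $\kappa_j$ be a fixed bump equal to $1$ near the neighbouring periodic point. With $n=j_0+N\ell$ and $\phi=\prod_{|j|\le n}(\kappa_j/g)\circ f^j$,

$$L^n(\phi L)L^n=L_{\kappa_{-n}}\cdots L_{\kappa_n}=T_P^N\,C\,T_Q^N.\tag{13}$$

Here $C$ is the product over $|j|\le j_0$, and $T_P$ is the product of $\ell$ factors around the cycle of $P$.

For small $\delta$ the only orbit trapped by $T_P$ is that of $P$. The traces of $T_P^r$ are then $\mu_P^r(1+O(\theta^r))$, with $\mu_P>0$ and $\theta<1$. Apply (a) and (b) to the sum of the bumps around this cycle. The $\ell$th power of the resulting operator is a sum of mutually annihilating terms like $T_P$, one for each cycle point. It follows that $\mu_P$ is a simple eigenvalue of $T_P$, dominating the rest of its spectrum once the indices of $\mathcal B$ are large.

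The right and left eigenvectors are densities $s_P$ on $W^s(P)$ and $u_P$ on $W^u(P)$. They are given by the convergent products of the weights along these manifolds, normalized by $\mu_P$. They are smooth, nonnegative, and positive near $P$, and we scale them so that $\langle u_P,s_P\rangle=1$. Hence, in operator norm,

$$(\mu_P\mu_Q)^{-N}T_P^NCT_Q^N\ \longrightarrow\ \langle u_P,Cs_Q\rangle\;s_P\otimes u_Q.$$

The constant is positive. It is a sum of nonnegative intersection terms, and the orbit $\xi$ supplies a positive one.

Multiplying $\kappa_{-n}$ and $\kappa_n$ by smooth functions multiplies $s_P$ and $u_Q$ by arbitrary smooth functions. The limit can therefore be any $x\otimes y$, where $x$ is a smooth density on $W^s(P)$ supported close to $P$, and $y$ is one on $W^u(Q)$ supported close to $Q$.

**Symmetrization:** Let $X$ be the span of such densities $x$ over $P\in Gp$, and $Y$ the span of such $y$ over $Q\in Gq$. We take both $G$-invariant, with $Y=RX$ in the reversible case.

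Given $x\in X$ and $y\in Y$, add the functions $\phi$ over all pairs $(P,Q)$, sum over $\Gamma$, and multiply by $d_\alpha/|G|$. By (5), the image of a product (13) is a product of the same kind. We obtain $\phi_n\in\mathcal W$ such that $K_n=L^n(\phi_nL)L^n$ converges in norm to

$$K=K'+K'',\qquad K'=\frac{d_\alpha}{|G|}\sum_{h\in G}hx\otimes hy,\qquad K''=RK'^TR^{-1}.\tag{14}$$

The term $K''$ is absent if $\Gamma=G$.

For large $n$, $\phi_n$ satisfies (11). Otherwise one orbit would stay within $\delta$ of $\xi_j$ for $|j|\le n$, and within $\delta$ of $\xi'_{j-k}$ for $|j-k|\le n$. If $k\le n$, this is impossible at $j=0$. If $n<k\le2n$, it is impossible at $j=\lceil k/2\rceil$, where $\xi_j$ is close to the cycles of $Gq$ and $\xi'_{j-k}$ is close to those of $Gp$.

### 5.3 The perturbation within a sector

Take $x\in eX$ and $y\in e^TY$. Then $K'$ vanishes on all sectors other than $\alpha$. On $e\mathcal B$ it equals $x\otimes y$, by the orthogonality relation for $D_\alpha(h)_{11}$. Likewise, $K''$ acts only in the sector $\alpha^*$.

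Suppose that $\nu_\alpha=\pm1$. By (8), $\rho$ maps $eX$ onto $e^TY$, so we may write $y=\rho x'$. The relation $\gamma K''=K'^T\gamma$ holds for every reversing $\gamma$, and hence $\rho K''=K'^T\rho$. Multiplying by $\rho'$ gives

$$K|_{e\mathcal B}=x\otimes\rho x'+\nu_\alpha\,x'\otimes\rho x.$$

Put $M(z)=\langle y,(1-zL)^{-1}x\rangle$. By (8), $\langle\rho x',(1-zL)^{-1}x\rangle$ is symmetric in $x,x'$ for $\nu_\alpha=1$, and antisymmetric for $\nu_\alpha=-1$. In the symmetric case take $x'=x$ and halve $\phi_n$, so that $K$ has rank one on $e\mathcal B$. In the antisymmetric case $K$ has rank two, and the associated $2\times2$ matrix of resolvent elements is $M(z)$ times the identity. In all cases, therefore,

$$\det{}_{e\mathcal B}\big(1-t(1-zL)^{-1}K\big)=\begin{cases}(1-tM(z))^2,&\nu_\alpha=-1,\\1-tM(z),&\text{otherwise.}\end{cases}\tag{15}$$

We need $M$ to detect prescribed zeros of $F_\alpha$. The following statement, proved in sect. 9.2, is the only place where the two-dimensional or Anosov hypothesis enters.

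**Visibility:** *Let $g\in\mathcal W_*$ and let $u\ne0$ be an eigenvector of $L$ in the range of some $\Pi_\lambda$. Then $u$ does not vanish on any neighbourhood of a periodic point in its unstable manifold. The same holds for $L^T$ and stable manifolds.*

Let $z_1$ be a zero of $F_\alpha(zg)$. By (9), $e(1-zL)^{-1}$ has a pole there. Its leading Laurent coefficient is $\sum u_k\otimes v_k$, where the $u_k$ and the $v_k$ are linearly independent eigenvectors of $L$ and $L^T$. By visibility, the $u_k$ remain independent as functionals on $Y$, and the $v_k$ on $X$.

The form $\sum\langle y,u_k\rangle\langle v_k,x\rangle$ is thus not identically zero. For $\nu_\alpha=1$ it is symmetric in $x,x'$, so it is not identically zero on $x'=x$ either. A product of two nonzero polynomials is nonzero. Hence *$M$ can be given poles at any two prescribed zeros of $F_\alpha(zg)$.*

### 5.4 Convergence of zeros

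For $z\ne0$ define

$$g_n(z,t)=zg\,(1+tz^{-2n-1}\phi_n),\qquad\Phi_n(z,t)=\Phi(g_n(z,t)).$$

**Limit of the zero set:** *Fix $r,T>0$. For large $n$, the zeros of $\Phi_n^2$ on $0<|z|<r$, $|t|<T$ are, with multiplicity, those of holomorphic functions that converge uniformly to a zero-free multiple of $\Phi_\infty^2$, where*

$$\Phi_\infty(z,t)=\Phi(zg)\,(1-tM(z)).\tag{16}$$

Choose $\mathcal B$ so that $L$ has essential spectral radius below $1/r$. Let $\Pi$ be the spectral projector for $|\lambda|\ge1/r$. Write

$$1-zL-tK_n=E_n-(zL\Pi+tK),\qquad E_n=1-zL(1-\Pi)-t(K_n-K).$$

For large $n$, $E_n$ is invertible for $|z|\le r$, $|t|\le T$. On each sector $\beta$, the finite rank determinants

$$\Delta_n^\beta=\det\big(1-E_n^{-1}(zL\Pi+tK)\big)$$

converge uniformly to $\det(1-zL\Pi)\det(1-t(1-zL)^{-1}K)$.

Now fix $\epsilon$ and put $t=\epsilon z^{2n+1}$. By (12), the operator $1-zL_{g(1+\epsilon\phi_n)}$ differs from $1-zL-tK_n$ by invertible holomorphic factors that commute with $G$. It is therefore Fredholm on the disc $|z|<r$, $|\epsilon z^{2n+1}|<T$. Multiplicities of holomorphic Fredholm families are unchanged by such factors [20].

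By (9), $Z_\beta(zg(1+\epsilon\phi_n))$ and $\Delta_n^\beta$ thus have the same zeros on each of these discs. Cauchy's formula in $z$ shows that their quotient is jointly holomorphic and zero-free. For $\beta\ne\alpha,\alpha^*$ the operator $K$ vanishes on the sector, and for $\beta=\alpha$ we have (15). Multiplying over the factors of $\Phi^2$ proves the statement.

In particular, Hurwitz's theorem on the counting of zeros applies to $\Phi_n$ and $\Phi_\infty$.

## 6 The factors are prime

### 6.1 No repeated factors

Let $g\in\mathcal W_*$ with $\Phi(g)=0$. We claim that *the function $w\mapsto\Phi(ge^w)$ is not a $k$th power near $w=0$ for any $k\ge2$.*

Choose $\alpha$ with $F_\alpha(g)=0$, and give $M$ a pole at $z=1$. Take a small disc around $z=1$, and take $T$ so small that (16) has no zeros on its boundary for $|t|\le T$. For small $t_0\ne0$, the function (16) has a simple zero in the disc, at a solution of $M(z)=1/t_0$.

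Fix a large $n$. The zeros of $\Phi_n(\cdot,t)$ in the disc are the roots of a monic polynomial whose coefficients are holomorphic in $|t|<T$. At $t=t_0$ this polynomial has a simple root. Near $(z,t)=(1,0)$ the weight $g_n$ agrees on $\Omega$ with $ge^w$, for a small $w\in\mathcal W$ holomorphic in $(z,t)$. If the claim failed, the polynomial would be a $k$th power for small $t$, and hence for all $|t|<T$ by analytic continuation. This contradicts the existence of the simple root.

**Simple zeros:** *Let $g_0\in\mathcal W_*$, and let $\tau\in\mathcal W$ be positive on $\Omega$. For a residual set of real $w\in\mathcal W$, all zeros of $s\mapsto\Phi(g_0e^{w-s\tau})$ are simple.*

The function tends to $1$ as $\operatorname{Re}s\to\infty$, so its zeros are isolated. Simplicity of the zeros in a closed disc is an open condition on $w$.

For density, enlarge the disc so that no zero lies on its boundary. Among nearby $w$, choose one that maximizes the number of distinct zeros inside. A zero $s_0$ of order $k$ then persists as a single zero $s(w')$ of order $k$ for all real $w'$ near $w$. So the function is locally $(s-s(w'))^k$ times a zero-free factor. By analyticity this remains true for complex $w'$. Setting $s=s_0$ and using the claim gives $k=1$. Baire's theorem completes the proof.

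Call $g\in\mathcal W_*$ *good* if all zeros of $z\mapsto\Phi(zg)$ are simple. Taking $\tau=1$ on $\Omega$ shows that good weights are dense in $\mathcal W_*$.

### 6.2 Joining two zeros

Let $Z=AA'$ with entire factors, and let $g$ be good. We show that *$A(zg)$ vanishes to the same order at any two zeros $z_1,z_2$ of the same $F_\alpha(zg)$.*

Give $M$ poles at both points. They are simple poles, since (16) is holomorphic. Join $z_1$ to $z_2$ by a path that avoids $0$, the zeros of $M$, and the other zeros of $\Phi(zg)$. At every point of the path, endpoints included, (16) is a nonconstant linear function of $t$, with root $1/M(z)$. Choose $T$ larger than all these roots in modulus, and $r$ large enough to contain the path.

For large $n$ and every $z$ on the path, $\Phi_n(z,\cdot)$ then has no zero on $|t|=T$. It has exactly one zero $t_n(z)$ inside, and this zero is simple. At the endpoints $\Phi_n(z_i,0)=\Phi(z_ig)=0$, so $t_n(z_i)=0$.

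The function $t\mapsto A(g_n(z,t))$ can vanish in this disc only at $t_n(z)$. By the argument principle its order $j$ there is constant along the path. Near $(z_i,0)$ the set $\Phi_n=0$ is a smooth curve, transverse to both coordinate directions. Hence $A\circ g_n$ equals $\Phi_n^{\,j}$ times a zero-free function there, and $A(zg)$ has order $j$ at both $z_1$ and $z_2$.

### 6.3 Completion of the proof

By sects. 4.1 and 6.1 there is a good weight $g_0$ such that every $F_\alpha(zg_0)$ has a zero. Let $j_\alpha$ be the common order of $A(zg_0)$ at the zeros of $F_\alpha(zg_0)$. Then $0\le j_\alpha\le m_\alpha$, and these are the only possible exponents in (3).

Rouché's theorem, applied at one zero of each factor, shows that the same $j_\alpha$ are obtained for all good $g$ near $g_0$. For these weights, $A(zg)$ and $\prod F_\alpha(zg)^{j_\alpha}$ have the same zeros with multiplicity. By density and Hurwitz's theorem, this holds for all $g$ near $g_0$.

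Since $A(0)\ne0$, the function

$$H=\log\Big(A\Big/\prod F_\alpha^{j_\alpha}\Big)$$

is holomorphic near $0\in\mathcal W$. We have just seen that $H(zg)$ is entire in $z$ for an open set of $g$. By sect. 2.3, $H$ is entire. This proves (3).

The hypothesis on the factors can be relaxed, again by sect. 2.3. It suffices that $A$ and $A'$ be holomorphic near $g=0$, as cycle expansions are, and entire in $z$ for the weights in one open set.

## 7 Examples

### 7.1 $N$-disk pinball

Take $N\ge3$ disks, none of which meets the convex hull of two others. The collision map satisfies the assumptions of sect. 2.1, and the flight time is an invariant function. Velocity reversal commutes with the point group and squares to the identity. Thus $\nu_\alpha=|G|^{-1}\sum_h\chi_\alpha(h^2)$, which equals $1$ for every representation of $C_{Nv}$. The factorizations

$$Z=Z_{A_1}Z_{A_2}Z_E^2\quad(C_{3v}),\qquad Z=Z_{A_1}Z_{A_2}Z_{B_1}Z_{B_2}Z_E^2\quad(C_{4v}),$$

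and the four-factor formula for $C_{2v}$, are therefore prime factorizations. This remains so when only time reversal invariant weights are admitted. The diagonal boundary orbits of the 4-disk system require no separate argument.

If the arrangement has only $C_N$ symmetry, the complex characters have $\nu_\alpha=0$. Their determinants coincide in conjugate pairs, and the distinct ones are prime.

### 7.2 A reversing symmetry of order four

Let $\Gamma$ be generated by a reversing element $R$ of order four, so that $G=\{1,R^2\}$. By (1), $\nu_+=1$ and $\nu_-=-1$ for the even and odd characters. The prime factorization is

$$Z=Z_+F_-^2.$$

One example is the square 4-disk pinball in a weak magnetic field that changes sign under a quarter turn. Here $R$ is the quarter turn followed by velocity reversal.

Another example is the cat map, with

$$f=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

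The origin is a boundary orbit with stabilizer $\{\pm1\}$ and expanding multiplier $\Lambda=(3+\sqrt5)/2$. By (10) it contributes

$$\prod_{i\ge1}\big(1-g(0)\Lambda^{1-2i}\big)^{2i-1}\ \text{ to }Z_+,\qquad\prod_{i\ge1}\big(1-g(0)\Lambda^{-2i}\big)^{2i}\ \text{ to }Z_-.$$

The second product has only even exponents, in agreement with sect. 4.2.

## 8 Summary

Time reversal affects the symmetry decomposition in two ways: it identifies partner factors, and it makes factors with indicator $-1$ perfect squares. For surface maps and Anosov maps, no other entire factorization holds for all invariant weights. For generic invariant weights the exponents in (2) also account for all degeneracies of the spectrum.

The proof gives a spectral description of the factors as well. In sect. 6.2 the parameter $\epsilon=t_n(z)z^{-2n-1}$ traces a closed loop, and the path can be moved to avoid the critical points of this function. So, for a good weight, any zero of $F_\alpha$ is carried into any other by analytic continuation around a closed loop of invariant weights.

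The result has limits. It does not exclude accidental factorizations at special weights, such as those of piecewise linear models. It says nothing about the semiclassical determinant, whose cycle weights have a different form. Some hypothesis on $\Omega$ is also needed in higher dimensions, since the product of a horseshoe with a linear saddle has a determinant with infinitely many factors. For other hyperbolic sets, (2) always holds, and (3) holds whenever the visibility statement does.

## 9 Appendix

### 9.1 Spectra of the sectors

We reduce (9) to (b) by letting a horseshoe select the group elements. Pick distinct numbers $c_h\in(-\frac12,\frac12)$ for $h\in G$, and a large $\Lambda$. Let $\omega\ge0$ be smooth, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. On the strip $|y_1-c_h|<2/\Lambda$ of the plane define

$$y'=\big(\Lambda(y_1-c_h),\ c_h+y_2/\Lambda\big),\qquad\tilde f(x,y)=(f(h^{-1}x),y'),\qquad\tilde g=\Lambda e_h\,g(x)\,\omega(y_1')\,\omega(y_2).$$

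The product of $\Omega$ with the horseshoe is a locally maximal hyperbolic set for $\tilde f$. It is transitive, because $f$ is mixing and one free letter can cancel any accumulated group element. So (b) applies to $\tilde L$.

Summing over horseshoe itineraries and using $e^n=e$ gives $\operatorname{tr}\tilde L^n=(1-\Lambda^{-n})^{-2}\operatorname{tr}(eL^n)$. Hence

$$\tilde Z(z\tilde g)=\prod_{j\ge0}Z_\alpha(z\Lambda^{-j}g)^{j+1}.$$

On any given disc, the product over $j\ge1$ converges and is zero-free once $\Lambda$ is large. Therefore $Z_\alpha(zg)$ is entire, and its order at $1/\lambda$ is $\operatorname{rank}\tilde\Pi_\lambda$.

Extend test functions $\varphi,\varphi'$ by a factor in $y$ equal to $1$ on $[-2,2]^2$. Along any itinerary, only the initial $\omega(y_2)$ and the final $\omega(y_1')$ can differ from $1$. Integrating over $y$ gives

$$\langle\varphi',\tilde L^n\varphi\rangle=\Big(\int\omega\Big)^2\langle\varphi',eL^n\varphi\rangle,\qquad n\ge1.$$

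Comparing residues yields $\operatorname{rank}\tilde\Pi_\lambda\ge\operatorname{rank}(e_\alpha\Pi_\lambda)$. Multiply by $d_\alpha$ and sum over $\alpha$. Both sides become $\operatorname{rank}\Pi_\lambda$, the left by $Z=\prod Z_\alpha^{d_\alpha}$ and (b). Equality thus holds for every $\alpha$, which is (9).

### 9.2 Visibility

A related statement, the full support of resonant states of Anosov flows, is due to Weich [21]. Let $Lu=\lambda u$, and suppose that $u$ vanishes on a neighbourhood of a periodic point $q$ in $W^u(q)$. Restrictions to discs are defined by (c), and $u$ belongs to all spaces $\mathcal B$ with large indices. We show that $u=0$.

**Vanishing on all leaves:** Since $u=\lambda^{-n}L^nu$, every point of $\operatorname{supp}u$ has its forward orbit in $V$. If such a point lies on a local unstable manifold of $\Omega$, it belongs to $\Omega$ by local maximality.

Every point of $\Omega\cap W^u(q)$ has a backward iterate in the given neighbourhood of $q$, and $g\ne0$ along its orbit. The eigenvalue equation therefore shows that $u$ vanishes on $W^u(q)$ near that point. So $u$ vanishes on the local unstable manifolds of all points of $\Omega\cap W^u(q)$. These points are dense in $\Omega$. By the continuity in (c), $u$ vanishes on all local unstable manifolds of $\Omega$.

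**Anosov maps:** The unstable foliation is absolutely continuous [18]. The conditional densities of the volume on its leaves are proportional to normalized products of $|\det Df|/|\det Df|_{E^u}|$ along backward orbits. They are smooth along the leaves, with uniform bounds. A test function is thus an integral in $\mathcal B^*$ of smooth densities on unstable leaves, and $u=0$.

**Surface maps:** In a chart, write a local unstable manifold as a graph $x_2=\sigma(x_1)$. The stable slices of $\Omega$ have no isolated points. Hence there are other leaves $\sigma+\eta$, with $\eta$ nowhere zero and $\eta\to0$ in $C^\infty$.

Suppose that $\partial_2^ju$ vanishes on $\sigma$ for $j<k$. Test $u$ on $\sigma+\eta$ against $\psi\eta^{-k}$, where $\psi$ is a test function of $x_1$. Taylor's formula gives

$$0=\langle\partial_2^ku|_\sigma,\psi\rangle+\int_0^1(1-a)^k\,\langle\partial_2^{k+1}u|_{\sigma+a\eta},\psi\eta\rangle\,da.$$

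By (c) the integral tends to zero with $\eta$. By induction, all transverse derivatives of $u$ vanish on every local unstable manifold of $\Omega$.

Finally, slice a test function $\varphi$ along a smooth family of u-discs, and write $\langle\varphi,u\rangle=\lambda^{-n}\langle\varphi,L^nu\rangle$. The part of the $n$th image of a disc that carries weight is covered by at most $C^n$ u-discs. The densities on them have $C^r$ norm at most $C_rC^n$, because $f^{-1}$ contracts along them.

By shadowing and the graph transform, each of these discs is within $C_r\theta^n$ of a local unstable manifold of $\Omega$ in the $C^r$ norm. The constants $C$ and $\theta<1$ do not depend on $r$. For $\theta$ this follows by interpolating between exponential $C^0$ closeness and uniform $C^{2r}$ bounds. Taylor's formula about that manifold and (c) now give, for every $k$,

$$|\langle\varphi,u\rangle|\le C'_k\,\big(C^2\theta^k/|\lambda|\big)^n.$$

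Choosing $k$ large and letting $n\to\infty$ shows that $u=0$.

The statement for $L^T$ follows by exchanging $f$ with $f^{-1}$ and $\mathcal B$ with $\mathcal B^*$.

## References

1. D. Ruelle, *Invent. Math.* **34** (1976) 231.
2. R. Artuso, E. Aurell and P. Cvitanović, *Nonlinearity* **3** (1990) 325.
3. V. Baladi and M. Tsujii, *Ann. Inst. Fourier* **57** (2007) 127; arXiv:math/0505015.
4. V. Baladi and M. Tsujii, *Contemp. Math.* **469** (2008) 29; arXiv:math/0606434.
5. P. Cvitanović and B. Eckhardt, *Nonlinearity* **6** (1993) 277; arXiv:chao-dyn/9303016.
6. J. M. Robbins, *Phys. Rev. A* **40** (1989) 2128; B. Lauritzen, *Phys. Rev. A* **43** (1991) 603.
7. A. B. Venkov and P. G. Zograf, *Math. USSR Izv.* **21** (1983) 435.
8. D. Borthwick and T. Weich, *J. Spectr. Theory* **6** (2016) 267; arXiv:1407.6134.
9. P. Schütte and T. Weich, arXiv:2308.13463.
10. Y.-O. Kim, J. Lee and K. K. Park, *Pacific J. Math.* **209** (2003) 289; S. Ryu, arXiv:1712.03519.
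11. H. Liang and P. Cvitanović, *J. Phys. A* **55** (2022) 304002; arXiv:2201.11325.
12. G. Frobenius, *Über die Primfactoren der Gruppendeterminante*, Sitzungsber. Preuss. Akad. Wiss. (1896) 1343.
13. E. P. Wigner, *Group Theory* (Academic Press, 1959), ch. 26; F. J. Dyson, *J. Math. Phys.* **3** (1962) 1199.
14. V. Blatzios, C. H. Joyner, S. Müller and M. Sieber, arXiv:2411.12403.
15. A. Eremenko and A. Gabrielov, *Commun. Math. Phys.* **287** (2009) 431, and arXiv:0904.1714.
16. M. Jézéquel, *Properties of resonant states for generic smooth expanding maps*, arXiv:2607.25686.
17. L. J. Guibas and A. M. Odlyzko, *J. Combin. Theory A* **30** (1981) 183; D. Lind, *SIAM J. Discrete Math.* **2** (1989) 350.
18. A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995); M. Brin and G. Stuck, *Introduction to Dynamical Systems* (Cambridge, 2002), chs. 5 and 6.
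19. O. F. Bandtlow and F. Naud, *Ergod. Th. Dynam. Sys.* **39** (2019) 289.
20. I. C. Gohberg and E. I. Sigal, *Math. USSR Sb.* **13** (1971) 603.
21. T. Weich, *Ann. Henri Poincaré* **18** (2017) 37.
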